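\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}

\title{Nonparametric identifiability of migration histories\\ from the joint sample frequency spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The joint sample frequency spectrum (SFS) of several populations is widely used to infer population sizes, migration rates, split times and admixture proportions. For a single population such inference depends on restricting the shape of the history, because distinct smooth size histories can have the same expected SFS at every sample size. We show that gene flow, together with a sampled outgroup, removes this obstruction. For two populations exchanging migrants, the expected folded SFS determines arbitrary piecewise smooth sizes and migration rates up to a change of time. If the unknown migration rates are piecewise constant, it determines them and the size histories exactly. The same holds for any number of connected populations, with unknown splits and admixture pulses, under an explicit nonresonance condition on the true history. Counterexamples show that, for general smooth rates, neither the outgroup nor the change of time can be dispensed with. The proof turns the probability that $n$ lineages avoid coalescence into an inverse spectral problem with spectral parameter $\sqrt n$.
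\end{abstract}

\section{Introduction}

The joint sample frequency spectrum (SFS) counts polymorphic sites according to the number of copies of the mutant allele seen in each of several populations. Fitting its expectation to data is a standard way to reconstruct demographic history \cite{G09,E13}. Building on Chen \cite{C12}, Kamm, Terhorst and Song \cite{KTS} gave a fast and stable algorithm for this expectation that allows arbitrary population size functions, and their method was later developed for admixture graphs \cite{KTDS}. These algorithms solve the forward problem. Their use in inference raises the inverse question: does the expected joint SFS determine the history?

For one population the answer is no. The SFS is equivalent to the values of a Laplace transform at the points $\binom n2$. The reciprocals of these points are summable, and Myers, Fefferman and Patterson \cite{MFP} used this to construct distinct smooth histories whose spectra agree for all $n$. Bhaskar and Song \cite{BS} restored identifiability within families, such as the piecewise exponential ones, in which differences of histories change sign boundedly often. Further limitations were found in \cite{TS,RBRS}; see \cite{G26} for a recent review. For several populations there are results on finite-dimensional models, such as trees with drift parameters \cite{R13}. We know of no earlier theorem that recovers unrestricted smooth size functions from the neutral SFS.

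In this paper we prove such a theorem. Consider populations connected by migration, sampled together with an isolated outgroup whose history is unknown. We show that the expected SFS determines their entire history, back to their common ancestral population, up to a change of time (Theorem~\ref{thm:scaled}). Sizes and migration rates may be any piecewise smooth functions, and the splits and admixture pulses are also unknown. When the migration rates are piecewise constant they serve as a clock, and the history is determined exactly (Theorem~\ref{thm:exact}). For two populations there is no further hypothesis. For three or more, the true history must satisfy a nonresonance condition, which holds on an open set containing the symmetric island model and almost every constant model with positive migration rates. The competing history need not satisfy it. These are statements about exact expectations at unbounded sample size, and we do not obtain rates of estimation.

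In Section~\ref{sec:Z} we show that the outgroup gives access to the probability that a set of lineages avoids coalescence. A large set of $n$ lineages does so by spreading over the populations in proportion to their sizes, and departures from this arrangement relax at rates of order $\sqrt n$. The data therefore contain a Laplace transform at the points $\sqrt n$, which are dense enough to determine it. The main work is to justify this with exponential accuracy and to solve the resulting nonlinear inverse problem. Section~\ref{sec:main} states the identifiability theorems. Section~\ref{sec:limits} shows that Theorem~\ref{thm:scaled} fails without the outgroup, and that the change of time cannot be removed from it. Proofs are collected in Section~\ref{sec:proofs}.

Several ideas come from elsewhere. Ascertaining sites in an outgroup is a known device for excluding recent mutations \cite{WN}. Our function $A$ and its evolution equation are modelled on Simon's approach to Borg--Marchenko uniqueness for Schr\"odinger operators \cite{S99}. We construct it by a Cauchy--Kovalevskaya argument \cite{N72}, and prove uniqueness by a weighted energy estimate in the spirit of \cite{BK}. We also use Poincar\'e's linearization theorem \cite{A88} and the theory of stable polynomials \cite{BB}, which was connected to the coalescent in \cite{LV}. The counterexamples use the iteration of Lebeau and Robbiano \cite{LR}; the use of oscillation to improve controllability appears in \cite{Kh,CZ}.

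\section{The probability of no coalescence}\label{sec:Z}

\subsection{Background}

Time runs backward from the present. We use the structured coalescent \cite{No} with infinite-sites mutation at unit rate. A \emph{history} consists of an ingroup and an outgroup.

The ingroup has epochs $[t_{k-1},t_k]$, where $0=t_0<\dots<t_K=T$. In the $k$th epoch there are $d_k\ge2$ populations, or demes. Two lineages in deme $i$ coalesce at rate $\alpha_i(t)=1/N_i(t)$, and a lineage moves from $i$ to $j\ne i$ at rate $m_{ij}(t)$. On each closed epoch we assume that $N_i>0$ and $m_{ij}\ge0$ are $C^\infty$, and that the directed graph $\{(i,j):m_{ij}(t)>0\}$ is strongly connected for every $t$.

At time $t_k$ there is an \emph{event}: lineages move independently according to a $d_k\times d_{k+1}$ stochastic matrix $Q_k$ with linearly independent columns, where $d_{K+1}=1$. This covers population splits and nondegenerate admixture pulses among existing demes. The trivial event $Q_k=I$ allows the rates to jump. All $d_1$ present-day demes are sampled, so there are no ghost populations.

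The outgroup is one further sampled deme. It is isolated until a time $T_0\ge T$, when it joins the ancestor of the ingroup to form the root population. The coalescence rates in the outgroup, the ancestor and the root are arbitrary positive locally integrable functions. We require only that two lineages in the root have a finite expected coalescence time.

The \emph{expected SFS} gives, for all sample sizes, the expected number of polymorphic sites with each vector of derived allele counts. The \emph{folded} SFS adds together entries that differ by exchanging the two alleles.

Let $N=\sum_iN_i$ be the total size of the ingroup and define \emph{drift time} by $d\tau=dt/N(t)$. In drift time the coalescence rates are $1/w_i$, where $w_i=N_i/N$, and the migration rates are $Nm_{ij}$. These functions of $\tau$, together with the events and their drift times, form the \emph{scaled history}. It is the ingroup history up to a change of time. We identify histories that differ only by trivial events or by the labels of ancestral demes.

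\subsection{What the outgroup reveals}

Let $Z(t,\nu)$ be the probability that lineages present at time $t$, with $\nu_i$ of them in deme $i$, reach time $T$ without coalescing. Write $|\nu|=\sum_i\nu_i$ and
\[
P_n(t,x)=\sum_{|\nu|=n}Z(t,\nu)\frac{x^\nu}{\nu!}.
\]

\begin{lemma}\label{lem:outgroup}
For every $n\ge2$, the expected folded SFS determines $P_n(0,\cdot)$ up to a positive factor.
\end{lemma}

We prove Lemma~\ref{lem:outgroup} in Section~\ref{pf:outgroup}. A simpler model than ours shows why it is useful. Suppose that there are two demes and that lineages move only from the first to the second. If $\zeta$ is the time at which a lineage moves, then
\[
\frac{Z(0,(1,n))}{Z(0,(0,n+1))}=\E\exp\Big(n\int_0^{\zeta\wedge T}\alpha_2(t)\,dt\Big).
\]
These are the moments of a bounded random variable, and they determine its law. When lineages can move back and forth there is no such formula, and we study $P_n$ for large $n$ instead.

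\subsection{Large samples}\label{sec:large}

For the rest of Section~\ref{sec:Z}, $t$ denotes drift time and $m_{ij}$ the scaled migration rates. At the end of the ingroup history $P_n=x^n/n!$. Within epochs and across events, the backward equation for $Z$ gives
\begin{equation}\label{eq:P}
-\partial_tP_n=-\sum_i\frac{x_i^2}{2w_i}\,\partial_{x_i}^2P_n+\sum_{i\ne j}m_{ij}x_i(\partial_{x_j}-\partial_{x_i})P_n,
\qquad P_n(t_k-,x)=P_n(t_k+,Q_k^\top x).
\end{equation}
Fix an epoch with $d$ demes, and put
\[
\kappa=\sqrt n,\qquad F_n(t,\theta)=\log P_n(t,e^{\theta_1},\dots,e^{\theta_d})-n\,w(t)\cdot\theta .
\]
By homogeneity, $F_n$ is a function on $E=\R^d/\R\one$. Give $E$ the norm $|\theta|^2=\sum_iw_i(\theta_i-w\cdot\theta)^2$, so that $|\nabla F|^2=\sum_i(\partial_iF)^2/w_i$ and $\Delta F=\sum_i\partial_i^2F/w_i$. We write $\equiv$ for equality up to terms independent of $\theta$. Since $\sum_i\partial_iF_n=0$, equation \eqref{eq:P} says that $F_n$ solves
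\begin{equation}\label{eq:F}
-\partial_tF\equiv-\tfrac12|\nabla F|^2-\tfrac12\Delta F+b\cdot\nabla F+\kappa^2V,
\end{equation}
where, with $u=dw/dt$,
\[
V(\theta)=\sum_{i\ne j}m_{ij}w_je^{\theta_i-\theta_j}+u\cdot\theta,\qquad
b\cdot\nabla=\sum_i\frac{\partial_i}{2w_i}+\sum_{i\ne j}m_{ij}(e^{\theta_i-\theta_j}\partial_j-\partial_i).
\]
The coefficients depend on $t$ through the parameter $p=(w,u,m)$, which lies in the affine space where $\sum_i w_i=1$ and $\sum_i u_i=0$.

By strong connectivity, $V$ has a positive definite Hessian on $E$. It also grows exponentially, since some edge has $\theta_i-\theta_j\ge(\max\theta-\min\theta)/(d-1)$. Let $\theta^*$ be its minimizer. We use orthonormal coordinates $z\in\R^{d-1}$ on $E$ centered at $\theta^*$, obtained from a fixed basis by the Gram--Schmidt process. Let $\Omega$ be the positive square root of the Hessian of $V$ at $z=0$, and let $\omega_1,\dots,\omega_{d-1}$ be its eigenvalues. By the implicit function theorem, $\theta^*$, the coordinates and $\Omega$ are analytic in $p$ on a full neighborhood of any admissible value.

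We call $p$ \emph{nonresonant} if
\begin{equation}\label{eq:NR}
\omega_i\ne\sum_jk_j\omega_j\quad\text{for all $i$ and all integers $k_j\ge0$ with }\sum_jk_j\ge2 .
\end{equation}
A history is nonresonant if $p(t)$ is nonresonant throughout each closed epoch. For $d=2$ condition \eqref{eq:NR} always holds.

The next three lemmas give a first bound on $F_n$, construct its leading term, and show that $F_n$ follows approximate solutions of \eqref{eq:F} very closely, whatever the older history is.

\begin{lemma}\label{lem:apriori}
The function $F_n$ is convex on $E$ and holomorphic on a complex ball about $\theta^*$ of fixed radius. Uniformly for $t$ in compact subsets of $[t_{k-1},t_k)$, we have $F_n(t,\cdot)-F_n(t,\theta^*)=O(\kappa)$ on this ball and on bounded subsets of $E$, and $\nabla F_n(t,\theta^*)=O(\kappa^{1/2})$.
\end{lemma}

\begin{lemma}\label{lem:normal}
Near any admissible parameter $p_0$ there is a unique solution $S_0=\frac12z\cdot\Omega z+O(|z|^3)$ of
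$\frac12|\nabla S_0|^2=V-V(\theta^*)$ that is analytic in $(p,z)$ near $(p_0,0)$. If $p_0$ is nonresonant, there are coordinates $y=z+O(|z|^2)$, analytic in $(p,z)$, in which the vector field $X=\nabla S_0\cdot\nabla$ equals $\D=(\Omega y)\cdot\nabla_y$.
\end{lemma}

\begin{lemma}\label{lem:compare}
Let $t_{k-1}\le t'<t''<t_k$. For $t\in[t',t'']$, let $F^\sharp(t,z)$ be holomorphic on a fixed ball about $z=0$, with real Taylor coefficients that are absolutely continuous in $t$. Suppose that, uniformly there, $F^\sharp=\kappa S_0+O(1)$ and $F^\sharp$ satisfies \eqref{eq:F} with error at most $\epsilon_\kappa$. Then, on a smaller fixed ball and for some $c>0$,
\[
F_n(t',\cdot)\equiv F^\sharp(t',\cdot)+O(\epsilon_\kappa/\kappa+e^{-c\kappa}).
\]
\end{lemma}

The proofs are in Sections~\ref{pf:apriori}--\ref{pf:compare}. The choice $F^\sharp=\kappa S_0$ has error $O(\kappa)$. Hence, with no resonance assumption,
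\begin{equation}\label{eq:lead}
F_n(t',\cdot)\equiv\kappa S_0+O(1)\quad\text{near }\theta^*.
\end{equation}

\subsection{An expansion with exponentially small error}

We use the following norm on power series $f=\sum_jf_j$, where $f_j=\sum_{|\beta|=j}c_\beta y^\beta$ is the part of degree $j$:
\[
\|f_j\|^2=\sum_{|\beta|=j}c_\beta^2\,\beta!/j!.
\]
This is the Euclidean norm of the corresponding symmetric tensor. Thus $\|f_jg_l\|\le\|f_j\|\|g_l\|$ and $\|\partial_if_j\|\le j\|f_j\|$, and $\|f_j\|$ is within a factor $C^j$ of the supremum of $|f_j|$ on the complex unit ball. For a real symmetric matrix $H$, the operator $(Hy)\cdot\nabla$ is self-adjoint in degree $j$, and its eigenvalues there are the sums of $j$ eigenvalues of $H$. In particular the restriction $\D_j$ of $\D$ satisfies $cj\le\D_j\le Cj$. Here and below, $c$ and $C$ are positive constants that may change from line to line.

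Suppose that $p(t')$ is nonresonant. By Lemma~\ref{lem:normal}, for $t$ near $t'$ the operator $X$ is invertible on analytic germs at $\theta^*$ modulo constants. Define germs $S_1,S_2$ vanishing at $\theta^*$ by
\begin{equation}\label{eq:S}
\begin{aligned}
XS_1&\equiv\partial_tS_0-\tfrac12\Delta S_0+b\cdot\nabla S_0,\\
XS_2&\equiv\partial_tS_1-\tfrac12\Delta S_1+b\cdot\nabla S_1-\tfrac12|\nabla S_1|^2,
\end{aligned}
\end{equation}
where $\partial_t$ is taken at fixed $\theta$. Then $S_1$ is analytic in $(p,\dot p,y)$ and $S_2$ in $(p,\dot p,\ddot p,y)$. In the coordinates $(t,y)$, the function $\kappa S_0+S_1+R$ solves \eqref{eq:F} exactly when
\begin{equation}\label{eq:R}
-\partial_tR+\kappa\D R\equiv\D S_2+\LL R+\QQ(R,R).
\end{equation}
Here $\QQ(f,g)=-\frac12\nabla f\cdot\nabla g$, and $\LL$ is $-\frac12\Delta+(b-\nabla S_1)\cdot\nabla$ plus a first-order term due to the motion of the coordinates. Both are rewritten in terms of $y$, and their coefficients are analytic in $(p,\dot p,y)$. All dependence on $\dot p$ and $\ddot p$ is polynomial.

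We seek $R$ as a Laplace transform in $\kappa$ of a power series $A(t,a,y)$ with no constant term. Write $\QQ(A\star B)(a)=\int_0^a\QQ(A(a'),B(a-a'))\,da'$. Then \eqref{eq:R} corresponds to
\begin{equation}\label{eq:A}
-\partial_tA+\D\,\partial_aA\equiv\LL A+\QQ(A\star A),\qquad A(t,0,\cdot)=S_2(t,\cdot).
\end{equation}

\begin{lemma}\label{lem:A}
Let $t'\in[t_{k-1},t_k)$, with $p(t')$ nonresonant. Then \eqref{eq:A} has a solution on a rectangle $[t',t'']\times[0,a_0]$. Its homogeneous parts $A_j$ are continuous, belong to the Sobolev space $H^1$ of the rectangle, and satisfy $\sum_jr^j(\sup\|A_j\|+\|\partial_aA_j\|_{L^2})<\infty$ for some $r>0$. On a complex ball about $\theta^*$,
\begin{equation}\label{eq:expansion}
F_n(t',\cdot)\equiv\kappa S_0+S_1+\int_0^{a_0}e^{-\kappa a}A(t',a,\cdot)\,da+O(e^{-c\kappa}).
\end{equation}
\end{lemma}

We prove Lemma~\ref{lem:A} in Section~\ref{pf:A}. An expansion in powers of $1/\kappa$ would give only the Taylor series of $p$ at $t'$, which does not determine a smooth function. The exponential error in \eqref{eq:expansion} gives $A(t',a,\cdot)$ on an interval of values of $a$. Equation \eqref{eq:A} then carries this information to the side $a=0$, where $A$ encodes $\ddot p(t)$. This leads to the central step of the paper, proved in Section~\ref{pf:local}.

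\begin{proposition}\label{prop:local}
Consider two scaled histories with the same demes just after drift time $t'$. Suppose that $P_n(t'+,\cdot)$ and $\tilde P_n(t'+,\cdot)$ are proportional for every $n$, and that $p(t'+)$ is nonresonant. Then $p=\tilde p$ on an interval $(t',t'+\epsilon)$.
\end{proposition}

\section{Identifiability for multiple populations}\label{sec:main}

\subsection{The main theorems}

Proposition~\ref{prop:local} lets us move into the past one interval at a time.

\begin{theorem}\label{thm:scaled}
Let $H$ be a nonresonant history and let $\tilde H$ be any history. If they have the same expected folded SFS for all sample sizes, then they have the same scaled history.
\end{theorem}

Thus the SFS determines the splits and admixture pulses, the relative sizes $N_i/N$, and the numbers of migrants $N_im_{ij}$, all as functions of drift time. Nothing about the outgroup or the root needs to be known, and we make no claim to recover their sizes. The proof, in Section~\ref{pf:scaled}, uses only sites that are polymorphic in both the ingroup and the outgroup.

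\begin{theorem}\label{thm:exact}
In Theorem~\ref{thm:scaled}, suppose also that the unscaled migration rates of both histories are piecewise constant. Then the two ingroups have the same event times, event matrices, migration rates and size functions $N_i(t)$.
\end{theorem}

We prove Theorem~\ref{thm:exact} in Section~\ref{pf:exact}. Since \eqref{eq:NR} is automatic for two demes, we obtain the following counterpart to the example of \cite{MFP}.

\begin{corollary}
Consider the two-population isolation-with-migration model with an outgroup, constant migration rates $m_{12},m_{21}>0$, split time $T$, and arbitrary positive piecewise smooth sizes $N_1,N_2$ on $[0,T]$. The expected folded SFS determines $m_{12}$, $m_{21}$, $T$, $N_1$ and $N_2$.
\end{corollary}

\subsection{The nonresonance condition}

Condition \eqref{eq:NR} holds whenever $\max_i\omega_i<2\min_i\omega_i$. In particular it holds in the symmetric island model, where the $\omega_i$ are equal. For $d=3$ it says that the ratio of the larger $\omega_i$ to the smaller is not one of $2,3,4,\dots$.

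Locally only finitely many vectors $(k_j)$ matter, so the condition is open. It also holds for almost every constant model with all $m_{ij}>0$. Indeed, the product of $\omega_i-\sum_jk_j\omega_j$ over all permutations of the eigenvalues is analytic on this connected parameter set, and is nonzero at the island model. So almost every such piecewise constant history is nonresonant, as is every history that is $C^1$-close to it on each epoch.

A history with three or more demes may nevertheless pass through a resonance. Our proof then identifies the scaled history up to the first resonant time. We do not know whether it is determined beyond that time.

\section{Limits of identifiability}\label{sec:limits}

For two populations, both the outgroup and the change of time in Theorem~\ref{thm:scaled} are necessary.

\begin{theorem}\label{thm:limits}
Among histories with one epoch and two ingroup demes:
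\begin{enumerate}
\item[(a)] there are two with different ingroup histories whose expected unfolded spectra, including the outgroup, agree for all sample sizes;
\item[(b)] there are two with different scaled histories whose expected unfolded spectra agree for all samples drawn from the ingroup alone.
\end{enumerate}
\end{theorem}

Both parts follow from a controllability statement: for suitably fluctuating sizes, a change of time in the recent past can hide any sufficiently small change in the older history. Take two demes with $m_{12}=m_{21}=1$. Let $\nu_t$ be the vector of lineage counts, and let $U(t,t')f(\nu)=\E[f(\nu_{t'})\mid\nu_t=\nu]$. Put $\rho(\nu)=|\nu|-1$ and $\|f\|_*=\sup_\nu|f(\nu)|/|\nu|$.

\begin{lemma}\label{lem:control}
There are smooth rates $\alpha_1,\alpha_2\ge1$ on $[0,1]$, equal to $1$ near $t=1$, with the following property. For every $h$ with $\|h\|_*<\infty$ that vanishes when $|\nu|=1$, there is a smooth $g$ on $[0,1]$, vanishing near $t=1$, such that
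\[
U(0,1)h+\int_0^1g(t)\,U(0,t)\rho\,dt=0 .
\]
The map $h\mapsto g$ is linear, and $\sup|g|\le C\|h\|_*$.
\end{lemma}

Lemma~\ref{lem:control} and Theorem~\ref{thm:limits} are proved in Sections~\ref{pf:control} and \ref{pf:limits}.

\section{Proofs}\label{sec:proofs}

Sections~\ref{pf:apriori}--\ref{pf:scaled} use drift time. In the moving coordinates $z$, equation \eqref{eq:F} keeps its form, with the Euclidean gradient and Laplacian and with an affine vector field added to $b$.

\subsection{Proof of Lemma~\ref{lem:outgroup}}\label{pf:outgroup}

Define a linear map $\K$ from polynomials in $x=(x_1,\dots,x_{d_1})$ to polynomials in one variable $\xi$ by
\[
\K x^\nu=\sum_k\mathbb P(\text{the ingroup sample $\nu$ has $k$ ancestors at time }T_0)\,\xi^k ,
\]
and define $\K_0$ in the same way for the outgroup. Mark each lineage at time $T_0$ independently with probability $\xi$. By inclusion--exclusion, $\K[x^\mu(1-x)^\nu](\xi)$ is the probability that $\mu$ specified individuals descend from marked lineages and $\nu$ others do not.

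The expected number of mutations in the root that are carried by $k\ge1$ specified lineages at $T_0$, and not by $l\ge1$ others, is $\int_0^1\xi^k(1-\xi)^l\varphi(\xi)\,d\xi$. Here
\[
\varphi(\xi)=\sum_{i\ge2}i(i-1)(1-\xi)^{i-2}\,\E T_i>0,
\]
and $T_i$ is the time spent with $i$ lineages by the root coalescent started from infinitely many. This standard formula holds because each of the $i$ lineages subtends a $\mathrm{Beta}(1,i-1)$ fraction of the population; see \cite{GT}.

A site polymorphic in both the ingroup and the outgroup must have mutated in the root. The genealogies of the two groups are independent up to $T_0$. Hence the folded SFS gives
\begin{equation}\label{eq:pairing}
\int_0^1\K h(\xi)\,\K_0q(\xi)\,\big(\varphi(\xi)+\varphi(1-\xi)\big)\,d\xi
\end{equation}
for $h=x^\mu(1-x)^\nu$ with $\mu,\nu\ne0$, and $q=\xi^k(1-\xi)^l$ with $k,l\ge1$. Let $\HH_n$ be the space of polynomials of degree at most $n$ that vanish at $0$ and $\one$. For $n\ge2$ it is spanned by the $x^\mu(1-x_i)$ with $0<|\mu|<n$. So \eqref{eq:pairing} is known for all $h\in\HH_n$ and all polynomials $q$ vanishing at $0$ and $1$.

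The map $\K_0$ preserves degrees and the values at $0$ and $1$, so we can choose $q$ with $\K_0q=\K h$. Therefore $\K h=0$ if and only if \eqref{eq:pairing} vanishes for all $q$, and the SFS determines $\HH_n\cap\ker\K$. On polynomials in $x_1$ alone, $\K$ also preserves degrees and these two values. It follows that
\[
(\HH_n\cap\ker\K)+\HH_{n-1}=\{h\in\HH_n:\deg\K h<n\}=\Big\{\sum_\nu h_\nu x^\nu\in\HH_n:\sum_{|\nu|=n}h_\nu Z(0,\nu)=0\Big\}.
\]
For $|\mu|=|\nu|=n$, the polynomial $x^\nu-\lambda x^\mu-(1-\lambda)x_1$ lies in this known space exactly when $\lambda=Z(0,\nu)/Z(0,\mu)$. \qed

\subsection{Proof of Lemma~\ref{lem:apriori}}\label{pf:apriori}

We first show that $P_n(t,x)\ne0$ when every $x_i$ has positive real part. This property holds for $x^n$. It is preserved by a substitution $x\mapsto Q^\top x$ when $Q$ is nonnegative with no zero column, which covers events, pure migration and positive dilations.

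It is also preserved by $1+\epsilon x_i\partial_{x_i}$ for $\epsilon>0$. Indeed, if $f$ has the property, then factoring $f$ in $x_i$ shows that $\partial_{x_i}f/f$ is zero or has positive real part. So $x_i\partial_{x_i}f/f$ is never a negative real number. Now $((1+\epsilon k)e^{-\epsilon k})^M\to e^{-ak^2}$ as $M\to\infty$ with $\epsilon=(2a/M)^{1/2}$. By Hurwitz's theorem, multiplying the coefficient of $x^\nu$ by $e^{-a\nu_i(\nu_i-1)}$ therefore preserves the property. The Lie product formula for the finite linear system \eqref{eq:P}, and Hurwitz's theorem again, prove the claim.

Thus $F=F_n$ is holomorphic for $\max_i|\operatorname{Im}\theta_i|<\pi/2$. The coefficients of $P_n$ are positive, so $\operatorname{Re}F(\theta+i\phi)\le F(\theta)$, and the Hessian of $F$ on $E$ is a positive definite covariance matrix. The Borel--Carath\'eodory inequality on complex lines gives a fixed $r_0>0$ such that, for all real $z$,
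\begin{equation}\label{eq:BC}
\sup_{\zeta\text{ complex},\ |\zeta|\le r_0}|F(z+\zeta)-F(z)|\le2\sup_{\zeta\text{ real},\ |\zeta|\le2r_0}\big(F(z+\zeta)-F(z)\big).
\end{equation}
Since $P_n$ has degree $n$, we have $|\nabla F|\le C\kappa^2$ on $E$. By \eqref{eq:BC} and Cauchy's estimates, $0\le\Delta F\le C_0\kappa^2$ on all of $E$.

Because $e^{-Cn^2}\le Z\le1$, the function $F$ differs by $O(n^2)$ from $n(\log\sum_ie^{\theta_i}-w\cdot\theta)$, which is nonnegative and tends to infinity on $E$. Put $s=-t$. Then $F$ has a unique minimizer $z_s$, smooth in $s$, and $G(s,z)=F(z)-F(z_s)$ is $O(n^2)$ for bounded $z$. Let $W=V-V(\theta^*)$. The growth of $V$ and compactness of the epoch give $W(z)\ge c|z|^2$. By \eqref{eq:F},
\[
\partial_sG=\big[-\tfrac12|\nabla F|^2-\tfrac12\Delta F+b\cdot\nabla F+\kappa^2W\big](z)+\big[\tfrac12\Delta F-\kappa^2W\big](z_s).
\]
Convexity gives $G\le|\nabla F(z)|\,|z-z_s|$. Hence $c\kappa G\le\frac14|\nabla F(z)|^2+\frac12\kappa^2(W(z)+W(z_s))$ for small $c$, and
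\begin{equation}\label{eq:G}
\partial_sG\le-c\kappa G+|b(z)|^2+\tfrac32\kappa^2W(z)+\tfrac12\big[\Delta F-\kappa^2W\big](z_s).
\end{equation}
The last bracket is at most $C_0\kappa^2$. So for bounded $z$, and $t$ bounded away from $t_k$, Gronwall's inequality gives $G=O(\kappa)$. With \eqref{eq:BC} this proves the first estimate. It also shows that the first two derivatives of $F$ are $O(\kappa)$ on bounded sets.

The last bracket in \eqref{eq:G} is nonpositive if $W(z_s)\ge C_0$, and we now know that it is at most $C\kappa$ otherwise. A second application of \eqref{eq:G}, at $z=0$, gives $G(s,0)=O(1)$. Finally, Taylor's formula at the point $-\nabla F(0)/(C\kappa)$, with $C$ large, gives $|\nabla F(0)|^2\le2C\kappa\,G(s,0)=O(\kappa)$. \qed

\subsection{Proof of Lemma~\ref{lem:normal}}\label{pf:normal}

These are classical facts, and we include the argument for the dependence on $p$. For $l=0,1$, let $\mathcal B_l$ be the Banach space of series with $\sum_jj^l\|f_j\|<\infty$. In this proof $\D=(\Omega z)\cdot\nabla_z$. Writing $S_0(rz)=r^2(\frac12z\cdot\Omega z+f(z))$, we must solve
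\[
\D f+\tfrac12|\nabla f|^2=r^{-2}W(rz)-\tfrac12|\Omega z|^2
\]
in series of order at least $3$, where $W=V-V(\theta^*)$. The right side is analytic in $(p,r)$ with values in $\mathcal B_0$, and vanishes at $r=0$. The map $\D:\mathcal B_1\to\mathcal B_0$ is an isomorphism, and $f\mapsto|\nabla f|^2$ is a bounded quadratic map between these spaces. The implicit function theorem gives a solution analytic in $(p,r)$ near $(p_0,0)$ and vanishing at $r=0$. It is unique because its Taylor coefficients are determined recursively.

Next write $y(rz)=r(z+h(z))$, with $h$ of order at least $2$. The condition $Xy=\Omega y$ becomes
\[
(\D-\Omega)h+\nabla f\cdot\nabla h=-\nabla f .
\]
In degree $j\ge2$, the operator $\D-\Omega$ is self-adjoint, with eigenvalues $\sum_lk_l\omega_l-\omega_i$ where $\sum_lk_l=j$. At a nonresonant $p_0$ these have modulus at least $cj$. So $\D-\Omega:\mathcal B_1\to\mathcal B_0$ is an isomorphism, and the implicit function theorem applies again. Fixing a small $r>0$ completes the proof. \qed

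\subsection{Proof of Lemma~\ref{lem:compare}}\label{pf:compare}

Let $\delta=F_n-F^\sharp$ and $s=-t$. Subtracting the two equations gives
\[
\partial_s\delta\equiv-v\cdot\nabla\delta-\tfrac12\Delta\delta+O(\epsilon_\kappa),\qquad v=\tfrac12\nabla(F_n+F^\sharp)-b .
\]
By Lemma~\ref{lem:apriori}, on a fixed complex ball we can write $v=\kappa Hz+v'+v''$. Here $v'=O(\kappa^{1/2})$, while $v''=O(\kappa)$ vanishes to second order at $0$. The matrix $H=\frac12(\Omega+\kappa^{-1}\nabla^2F_n(0))$ is symmetric. By convexity of $F_n$, its eigenvalues are at least a constant $h>0$.

Put $x_j=r^j\|\delta_j\|$ for $j\ge1$. For all small $r$, Lemma~\ref{lem:apriori} gives $x_j\le C\kappa2^{-j}$. For $J\le\kappa$, the properties of the norm give, almost everywhere,
\[
\frac{d}{ds}\sum_{j=1}^Jx_j\le\sum_{j=1}^J\Big(-h\kappa+\frac{C\kappa^{1/2}}r+C\kappa r+\frac{CJ}{r^2}\Big)jx_j+C\epsilon_\kappa+C_r\kappa^32^{-J},
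\]
with $C$ independent of $r$. The four terms in parentheses come from $\kappa Hz$, $v'$, $v''$ and $\Delta$. The last term bounds the contributions of $\delta_{J+1}$ and $\delta_{J+2}$.

Fix $r$ with $Cr\le h/8$. Then take $J=\lfloor\eta\kappa\rfloor$, where $0<\eta<1$ and $C\eta/r^2\le h/8$. For large $\kappa$ the expression in parentheses is at most $-h\kappa/2$. Integrating from $t''$ to $t'$, and adding the tail $\sum_{j>J}x_j$, we find at time $t'$ that
\[
\sum_{j\ge1}x_j=O\big(\kappa e^{-h\kappa(t''-t')/2}+\epsilon_\kappa/\kappa+\kappa^22^{-\eta\kappa}\big).
\]
The left side bounds $|\delta(z)-\delta(0)|$ for $|z|\le r$. \qed

\subsection{Proof of Lemma~\ref{lem:A}}\label{pf:A}

Choose $t''$ close to $t'$. Extend $p$ from $[t',t'']$ to a smooth periodic curve that stays in a compact neighborhood of $p(t')$ where Lemma~\ref{lem:normal} applies. The extension need not satisfy $\dot w=u$; it serves only to extend $\D,\LL,\QQ$ and $S_2$ to a circle $\mathbb T$ of times. We solve \eqref{eq:A} as an evolution equation in $a$, with values in $H^1(\mathbb T)$.

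The operator $\Gamma_j=\D_j(t)^{-1}\partial_t$, with domain $H^1(\mathbb T)$, is skew-adjoint for the inner product $\int\langle\D_jf,g\rangle\,dt$. Since $cj\le\D_j\le Cj$, the group $e^{a\Gamma_j}$ is bounded on $L^2$ uniformly in $a$ and $j$. It commutes with $\Gamma_j$, and $\|\partial_tf\|_{L^2}$ is comparable to $j\|\Gamma_jf\|_{L^2}$, so it is also uniformly bounded on $H^1$. Multiplication by $\D_j^{-1}$ has norm at most $C/j$ on $H^1$. The integral form of \eqref{eq:A} is
\begin{equation}\label{eq:duhamel}
A_j(a)=e^{a\Gamma_j}(S_2)_j+\int_0^ae^{(a-a')\Gamma_j}\D_j^{-1}\big[\LL A+\QQ(A\star A)\big]_j(a')\,da',\qquad j\ge1 .
\end{equation}
Fix $r$ smaller than the radii of convergence of $S_2$ and of the coefficients of $\LL$ and $\QQ$, measured in $H^1(\mathbb T)$. For $\Lambda\ge1$ let $a_0=1/\Lambda$. For series whose parts are continuous in $a$, define
\[
[A]_l=\sum_{j\ge1}j^l\sup_{0\le a\le a_0}r^je^{-\Lambda ja}\|A_j(a)\|_{H^1(\mathbb T)} .
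\]
The space $H^1(\mathbb T)$ is an algebra, and lowering the degree by two changes the weight by a factor of at most $e^2/r^2$. Therefore
\[
[\LL A]_0\le C[A]_2,\qquad[\QQ(A\star B)]_0\le C[A]_2[B]_2,
\]
with $C$ independent of $\Lambda$. The integral in \eqref{eq:duhamel} gains a factor $C/j$ from $\D_j^{-1}$ and a factor $1/(\Lambda j)$ from the weight. So it maps the norm $[\cdot]_0$ to the norm $[\cdot]_2$ with bound $C/\Lambda$. The first term of \eqref{eq:duhamel} is bounded in $[\cdot]_2$ independently of $\Lambda$. For large $\Lambda$, the contraction principle gives a solution with $[A]_2<\infty$. The equation then bounds $\partial_aA_j$ in $L^2$, and the stated regularity holds with $r/e$ in place of $r$.

Let $R=\int_0^{a_0}e^{-\kappa a}A\,da$, which is $O(1/\kappa)$. Integration by parts gives
\[
-\partial_tR+\kappa\D R\equiv\D S_2+\LL R+\int_0^{a_0}e^{-\kappa a}\QQ(A\star A)\,da-e^{-\kappa a_0}\D A(a_0).
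\]
The integral on the right differs from $\QQ(R,R)$ by an integral over pairs $(a,a')$ with $a+a'>a_0$. Thus $R$ satisfies \eqref{eq:R} with error $O(e^{-\kappa a_0})$ on a fixed ball. Lemma~\ref{lem:compare}, applied to $F^\sharp=\kappa S_0+S_1+R$, gives \eqref{eq:expansion}. \qed

\subsection{Proof of Proposition~\ref{prop:local}}\label{pf:local}

Shift time so that $t'=0$.

\emph{Step 1: the initial values agree.} By Lemma~\ref{lem:apriori},
\begin{equation}\label{eq:w}
\frac1n\log\frac{P_n(0+,e^\theta)}{P_n(0+,\one)}\longrightarrow w(0)\cdot\theta .
\end{equation}
Hence $w(0)=\tilde w(0)$ and $F_n(0,\cdot)\equiv\tilde F_n(0,\cdot)$. By \eqref{eq:lead} and convexity, the minimizer of $F_n(0,\cdot)$ tends to $\theta^*$. So at $t=0$ we have $\theta^*=\tilde\theta^*$, then $S_0=\tilde S_0$, and then $V\equiv\tilde V$. The functions $e^{\theta_i-\theta_j}$, $i\ne j$, are linearly independent modulo affine functions. Therefore $p(0)=\tilde p(0)$. In particular $\tilde p(0)$ is nonresonant, Lemma~\ref{lem:A} applies to both histories, and their $y$ coordinates coincide at $t=0$. By \eqref{eq:expansion}, $S_1=\tilde S_1$ at $t=0$.

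Let $\partial_pS_0[q]$ denote the derivative of $S_0$ in the parameter direction $q$, at fixed $\theta$. By \eqref{eq:S},
\[
S_1\equiv X^{-1}\partial_pS_0[\dot p]+(\text{terms in }p),\qquad S_2\equiv X^{-2}\partial_pS_0[\ddot p]+(\text{terms in }p,\dot p).
\]
If the $w$ component of $q$ is zero, then differentiating $\frac12|\nabla S_0|^2\equiv V$ gives $X\partial_pS_0[q]\equiv\partial_pV[q]$. By the same linear independence, this is nonconstant unless $q=0$. The $w$ component of $\dot p$ is $u$, which is part of $p$. So $p$ and $S_1$ determine $\dot p$, and $\dot p(0)=\dot{\tilde p}(0)$.

Likewise, the $w$ component of $\ddot p$ is part of $\dot p$, and $S_2$ is an injective affine function of the remaining components. These lie in a finite-dimensional space. So for some $J$ the Taylor coefficients of degree at most $J$ already give an injective map, uniformly for $p$ near $p(0)$. Write $\pi=p-\tilde p$, and express each history in its own $y$ coordinates. For small $t$ we obtain
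\begin{equation}\label{eq:recover}
|\ddot\pi|\le C\Big(\sum_{j=1}^J\|(S_2-\tilde S_2)_j\|+|\pi|+|\dot\pi|\Big).
\end{equation}

\emph{Step 2: $A$ and $\tilde A$ agree at $t=0$.} We may take the same $a_0$ for both histories. Let $g(a)$ be any Taylor coefficient of $(A-\tilde A)(0,a,\cdot)$, and let $\hat g(\kappa)=\int_0^{a_0}e^{-\kappa a}g(a)\,da$. Take $n$ to be a perfect square in \eqref{eq:expansion}. This gives $\hat g(k)=O(e^{-c_0k})$ for integers $k$, where $c_0\in(0,a_0)$ is the same for all coefficients. For $0<a'<c_0$ and integers $M$, we use Phragm\'en's identity
\[
\int_0^{a_0}\big(1-\exp(-e^{M(a'-a)})\big)g(a)\,da=\sum_{k\ge1}\frac{(-1)^{k-1}}{k!}e^{kMa'}\hat g(kM).
\]
As $M\to\infty$, the left side tends to $\int_0^{a'}g$ and the right side tends to $0$. Hence $B=A-\tilde A$ vanishes for $t=0$ and $0\le a\le c_0$.

\emph{Step 3: an energy estimate.} The homogeneous parts of $B$ satisfy $-\partial_tB_j+\D_j\partial_aB_j=f_j$, where
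\begin{equation}\label{eq:f}
f=\LL B+\QQ\big((A+\tilde A)\star B\big)+(\LL-\tilde\LL)\tilde A+(\QQ-\tilde\QQ)(\tilde A\star\tilde A)-(\D-\tilde\D)\partial_a\tilde A .
\end{equation}
This system has unbounded propagation speeds, so the data at $t=0$ do not directly control all its components on any fixed region. We estimate the slow components from the side $t=0$ and the fast ones from the side $a=0$.

Choose $\sigma>J\max_i\omega_i(0)$ that is not an eigenvalue of any $\D_j(0)$. On a short interval $[0,t_*]$, with $t_*\le1$, inequality \eqref{eq:recover} holds, $|\D_j-\sigma|\ge cj$ for all $j$, and $\D_j<\sigma$ for $j\le J$. Let $\Sigma_j(t)=\operatorname{sign}(\D_j(t)-\sigma)$. It is smooth in $t$, and it is the identity for all but finitely many $j$.

Fix a small $r>0$. We shall choose a large $\Lambda$, and then $\gamma$ much larger than $\Lambda$. The constants $c,C$ below depend on neither. Put $a_1=\min(c_0,\sigma t_*,1/\Lambda)$, and consider the triangle and weights
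\[
\mathcal T=\{t\ge0,\ a\ge0,\ a+\sigma t\le a_1\},\qquad\varpi_j=r^je^{-\Lambda ja-\gamma(a+\sigma t)} .
\]
Let $Y_j=\varpi_jB_j$, let $I=[0,a_1/\sigma]$, and define
\[
x_j=\|Y_j\|_{L^2(\mathcal T)},\quad\beta_j=\|Y_j(\cdot,0)\|_{L^2(I)},\quad\phi_j=\|\varpi_jf_j\|_{L^2(\mathcal T)},\quad\epsilon=\|e^{-\gamma\sigma t}\ddot\pi\|_{L^2(I)} .
\]
By Lemma~\ref{lem:A}, all the sums over $j$ below are finite. We have
\[
-\partial_tY_j+\D_j\partial_aY_j+\big(\gamma(\D_j-\sigma)+\Lambda j\D_j\big)Y_j=\varpi_jf_j .
\]
Take the inner product with $\Sigma_jY_j$ and integrate by parts over $\mathcal T$. The side $t=0$ contributes nothing, by Step 2. The outward normal on the hypotenuse is a positive multiple of $(\sigma,1)$, so the flux there is a positive multiple of $\langle|\D_j-\sigma|Y_j,Y_j\rangle\ge0$. We obtain
\[
\iint_{\mathcal T}\big\langle(\gamma|\D_j-\sigma|+\Lambda j\Sigma_j\D_j+\tfrac12\dot\Sigma_j)Y_j,Y_j\big\rangle\le\phi_jx_j+\frac12\int_I\langle\Sigma_j\D_jY_j,Y_j\rangle\Big|_{a=0}dt .
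\]
Only finitely many $\Sigma_j$ differ from the identity. So when $\gamma/\Lambda$ is large, the left side is at least $c(\gamma j+\Lambda j^2)x_j^2$. The boundary term is always at most $Cj\beta_j^2$, and for $j\le J$ it is at most $-c\beta_j^2$. Consequently
\begin{equation}\label{eq:energy}
x_j\le C\Big(\frac{\phi_j}{\Lambda j^2}+\frac{\beta_j}{\sqrt\gamma}\Big)\quad(j\ge1),\qquad\qquad\beta_j\le\frac{C\phi_j}{\sqrt\gamma}\quad(j\le J).
\end{equation}

\emph{Step 4: closing the estimate.} Since $\pi(0)=\dot\pi(0)=0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:lower}
\sup_{t\in I}e^{-\gamma\sigma t}(|\pi|+|\dot\pi|)\le C\epsilon/\sqrt\gamma .
\end{equation}
We have $B(t,0)=S_2-\tilde S_2$, and $S_2$ is analytic in $(p,\dot p,\ddot p,y)$. Hence $\sum_jj^2\beta_j\le C\epsilon$.

Now consider \eqref{eq:f}. On $\mathcal T$ we have $\Lambda a\le1$, and the weights decrease in $a$. So, as in Section~\ref{pf:A} and using Young's inequality for the convolution, the first two terms contribute at most $C\sum_jj^2x_j$ to $\sum_j\phi_j$. In the other three terms the coefficient differences are $O(|\pi|+|\dot\pi|)$ on a fixed complex ball. By \eqref{eq:lower} and the bounds on $\tilde A$ and $\partial_a\tilde A$ in Lemma~\ref{lem:A}, they contribute at most $C\epsilon$. The first inequality in \eqref{eq:energy} now gives
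\[
\sum_j\phi_j\le C\sum_jj^2x_j+C\epsilon\le\frac C\Lambda\sum_j\phi_j+C\epsilon .
\]
Fix $\Lambda$ large enough that this implies $\sum_j\phi_j\le C\epsilon$. This also fixes $I$. By \eqref{eq:recover}, \eqref{eq:lower} and the second inequality in \eqref{eq:energy},
\[
\epsilon\le C\sum_{j\le J}\beta_j+C\epsilon/\sqrt\gamma\le C\epsilon/\sqrt\gamma .
\]
For large $\gamma$ this forces $\epsilon=0$. Hence $p=\tilde p$ on $I$. \qed

\subsection{Proof of Theorem~\ref{thm:scaled}}\label{pf:scaled}

By Lemma~\ref{lem:outgroup} and Proposition~\ref{prop:local}, the scaled histories agree on an initial interval. Let $\tau>0$ be maximal such that they agree on $[0,\tau)$. The evolution \eqref{eq:P} is invertible within epochs. Substitution of $Q_k^\top x$ is injective on polynomials, because $Q_k^\top$ is onto. Hence $P_n(\tau-,\cdot)$ and $\tilde P_n(\tau-,\cdot)$ are proportional for each $n$.

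Let $Q$ and $\tilde Q$ be the events at $\tau$, taking the identity matrix if there is none, and let $q_j$ and $\tilde q_j$ be their columns. Apply \eqref{eq:w} just after $\tau$; it holds trivially if only one deme remains. For $x>0$ we find that
\[
\sum_jw_j(\tau+)\log(q_j\cdot x)-\sum_j\tilde w_j(\tau+)\log(\tilde q_j\cdot x)
\]
is constant. The gradient of the first sum is a rational function whose poles are exactly the distinct hyperplanes $q_j\cdot x=0$, and similarly for the second. So the two matrices have equally many columns, and after relabeling $\tilde q_j=\lambda_jq_j$. Since $\sum_jq_j=\one=\sum_j\tilde q_j$ and the $q_j$ are independent, every $\lambda_j$ is $1$. Thus $Q=\tilde Q$, and $P_n(\tau+,\cdot)$ is proportional to $\tilde P_n(\tau+,\cdot)$.

If two or more demes remained, Proposition~\ref{prop:local} would extend the agreement beyond $\tau$, contradicting maximality. So both ingroup histories end at $\tau$. \qed

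\subsection{Proof of Theorem~\ref{thm:exact}}\label{pf:exact}

Regard all quantities as functions of drift time. By Theorem~\ref{thm:scaled} it suffices to show that $N=\tilde N$. We know that $Nm_{ij}=\tilde N\tilde m_{ij}$, and at each time some $m_{ij}$ is positive. So $\tilde N/N$ is piecewise constant. If it is not identically $1$, there is an interval $(\tau_0,\tau_1)$ without events on which it equals some $\lambda\ne1$, while it equals $1$ before $\tau_0$.

Let $\ell(\tau,\nu)$ be the expected total length, in unscaled time, of the genealogy of lineages $\nu$ present at drift time $\tau$. Then $\ell(0,\nu)$ is the expected number of polymorphic sites, so $\ell(0,\cdot)=\tilde\ell(0,\cdot)$. Up to $\tau_0$, the difference $\ell-\tilde\ell$ satisfies the homogeneous backward equation of the common scaled history. On each finite set $\{|\nu|\le n\}$ this evolution is injective, as in Section~\ref{pf:scaled}. Therefore $\ell(\tau_0+,\cdot)=\tilde\ell(\tau_0+,\cdot)$. Start the lineage counts $\nu_\tau$ from $\nu$ at $\tau_0+$, and put $k_\tau=|\nu_\tau|$. The Markov property gives
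\begin{equation}\label{eq:clock}
(\lambda-1)\int_{\tau_0}^{\tau_1}N(\tau)\,\E\big[k_\tau;\,k_\tau\ge2\big]\,d\tau=\E\big[(\ell-\tilde\ell)(\tau_1-,\nu_{\tau_1-})\big].
\end{equation}

With $k$ lineages in $d$ demes, the total coalescence rate lies between $ck(k-d)$ and $Ck(k-1)$. The lower bound gives $\frac{d}{d\tau}\E k_\tau\le-c\,\E k_\tau(\E k_\tau-d)$, so $\E k_{\tau_1}$ is bounded uniformly in $\nu$. The length of a tree is at most the sum of the distances from one leaf to the others, so $\ell$ and $\tilde\ell$ grow at most linearly in the number of lineages. Hence the right side of \eqref{eq:clock} is bounded.

The upper bound on the rate gives $\E[1/k_\tau]\le1/|\nu|+C(\tau-\tau_0)$. By Jensen's inequality, the integral in \eqref{eq:clock} tends to infinity with $|\nu|$. This contradicts $\lambda\ne1$. \qed

\subsection{Proof of Lemma~\ref{lem:control}}\label{pf:control}

The generator of $\nu_t$ is $\alpha_1C_1+\alpha_2C_2+M$, where
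\[
C_if(\nu)=\binom{\nu_i}2\big(f(\nu-e_i)-f(\nu)\big),\qquad Mf(\nu)=\sum_{i\ne j}\nu_i\big(f(\nu-e_i+e_j)-f(\nu)\big).
\]
Put $G=C_1+C_2+M$. Let $\mathcal V_n$ be the Euclidean space of functions on $\{1\le|\nu|\le n\}$ that vanish when $|\nu|=1$. It has dimension at most $n^2$, and the operators above act on it with norm $O(n^2)$. Throughout, $n$ is large.

\emph{Step 1: short products span $\mathcal V_n$.} Let $b_{kl}(\nu)=(\nu_1)_k(\nu_2)_l$, a product of falling factorials. Direct calculation gives
\[
C_1\rho=-\tfrac12b_{20},\qquad(G-C_1+2)b_{20}=2b_{11},\qquad\Big(C_1+\binom k2\Big)b_{kl}=-\frac k2\,b_{k+1,l},
\]
and the same identities with the demes exchanged. By Newton interpolation, a unit vector $\psi\in\mathcal V_n$ is a combination of the $b_{kl}$ with $2\le k+l\le n$, with coefficients at most $2^n$ in modulus. Since $C_1$ and $C_2$ commute, $\psi$ is therefore a combination, with coefficients $n^{O(n)}$, of the vectors
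\begin{equation}\label{eq:words}
C_1^kC_2^lG^iC_1^j\rho,\qquad k,l\le n,\quad i,j\le1 .
\end{equation}
So one of these vectors has inner product at least $n^{-O(n)}$ with $\psi$, in modulus.

\emph{Step 2: one small fluctuation detects a given $\psi$.} Fix a smooth $\beta\ge0$ with compact support in $(0,1)$ and integral $1$. A \emph{block} consists of four consecutive time segments, of lengths $u_1,\dots,u_4$, assigned to demes $1,2,1,1$. At time $t$ into the $i$th segment, the assigned deme has coalescence rate $1+(z_i/u_i)\beta(t/u_i)$, and the other deme has rate $1$.

Rescale each segment to length one. This shows that the transition operator $B(\zeta)$ of the block on $\mathcal V_n$ is entire in $\zeta=(u,z)\in\mathbb C^8$, with norm at most $e^{Cn^2|\zeta|}$. When $u_1=u_2=u_4=z_3=0$ it equals $e^{z_1C_1}e^{z_2C_2}e^{u_3G}e^{z_4C_1}$. So the vectors \eqref{eq:words} are derivatives of $B(\zeta)\rho$ at $0$, of order at most $2n+2$.

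Put $\eta=\exp(-\log^2n)$ and $\delta=\frac12\exp(-n^{1.2})$. Call a block \emph{small} if $n^{-10}\le u_i\le n^{-10}+\eta$ and $0\le z_i\le\eta$ for all $i$. We claim that for every unit $\psi$, some small block has $|\psi\cdot B\rho|\ge2\delta$.

Let $f$ be an entire function of one variable, and let $I$ be an interval of length $\eta$ in $[0,1/n]$. Lagrange interpolation at $L+1$ equally spaced points of $I$, with Hermite's remainder formula, gives
\[
\sup_{|\zeta|\le1/n}|f|\le\Big(\frac{4e}{n\eta}\Big)^L\sup_I|f|+2^{-L}\sup_{|\zeta|\le5/n}|f| .
\]
Suppose that the last supremum is $e^{O(n)}$ and that $\sup_I|f|\le\exp(-n^a)$. Taking $L=\lfloor n^a/(2\log^2n)\rfloor$ bounds the left side by $\exp(-n^{a'})$, for any fixed $1<a'<a$. If the claim failed, we could apply this to each of the eight variables in turn, and get $|\psi\cdot B(\zeta)\rho|\le\exp(-n^{1.1})$ on the polydisc of radius $1/n$. Cauchy's estimates would then contradict Step 1.

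\emph{Step 3: a chain of blocks detects every $\psi$.} We choose small blocks $B_1,B_2,\dots$ in succession, and put $v_k=B_1\cdots B_k\rho$. As long as $k\le n^4$, the product $B_1\cdots B_k$ and its inverse have norm at most $2$. Suppose that a unit $\psi$ has $\sum_{i\le k}(\psi\cdot v_i)^2<\delta^2$. By Step 2 we can choose $B_{k+1}$ with $|\psi\cdot v_{k+1}|\ge\delta$. Let $\Theta_k=\delta^2I+\sum_{i\le k}v_iv_i^\top$. Then
\[
\frac{\det\Theta_{k+1}}{\det\Theta_k}=1+v_{k+1}^\top\Theta_k^{-1}v_{k+1}\ge1+\frac{(\psi\cdot v_{k+1})^2}{\psi^\top\Theta_k\psi}\ge\frac32 .
\]
The eigenvalues of $\Theta_k$ lie between $\delta^2$ and $n^C$, so the procedure stops after $O(n^{3.2})$ steps. We obtain a chain of total duration $O(n^{-6})$ for which $\sum_i(\psi\cdot v_i)^2\ge\delta^2$ for all unit $\psi$.

\emph{Step 4: iteration.} Let $s_k=2^{-k/2}$, and let $k_0$ be large. For each $k\ge k_0$, place the chain for $n=2^k$ at the midpoint of $[s_k,s_{k-1}]$. Put $\alpha_1=\alpha_2=1$ elsewhere. These rates are smooth on $[0,1]$, because $\eta$ decays faster than every power of $n$.

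Let $\chi_k\ge0$ be a rescaled smooth cutoff, equal to $1$ within distance $n^{-3}$ of that midpoint and supported within distance $2n^{-3}$. Let $s_k'$ be the left end of the latter interval, and let $v(t)\in\mathcal V_n$ be the restriction of $U(s_k',t)\rho$. On this interval the transition operators on $\mathcal V_n$ and their inverses have norm at most $2$, and $|\dot v|\le n^C$. So Step 3 shows that
\[
\Gamma=\int\chi_k(t)\,v(t)v(t)^\top dt\ \ge\ \delta^3n^{-C}I\ \ge\ \exp(-n^{1.3})I .
\]
We define $g$ on the intervals $[s_k,s_{k-1}]$ in order of increasing $k$, with $g=0$ on $[s_{k_0-1},1]$. Write $f(t)=U(t,1)h+\int_t^1g(t')U(t,t')\rho\,dt'$. Given $f(s_{k-1})$, let $f^k=U(s_k',s_{k-1})f(s_{k-1})$, and on $[s_k,s_{k-1}]$ put
\[
g(t)=-\chi_k(t)\,v(t)^\top\Gamma^{-1}\big(f^k|_{|\nu|\le n}\big).
\]
Then $f(s_k')$, and hence $f(s_k)$, vanishes for $|\nu|\le n$. On this interval the $q$th derivative of $g$ is at most $C_qn^{C_q}\exp(n^{1.3})\|f^k\|_*$. The operators $U$ are contractions for $\|\cdot\|_*$, so also $\|f(s_k)\|_*\le n^C\exp(n^{1.3})\|f^k\|_*$.

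For $k>k_0$, the function $f(s_{k-1})$ vanishes for $|\nu|\le n/2$. With $j\ge4$ lineages the coalescence rate is at least $j^2/8$. By Chernoff's bound, more than $n/2$ lineages survive for a time $t$ with probability at most
\[
e^{-n^2t/64}\prod_{j>n/2}\Big(1-\frac{n^2}{8j^2}\Big)^{-1}\le e^{Cn-n^2t/64}.
\]
Since $s_{k-1}-s_k'\ge cn^{-1/2}$, we get $\|f^k\|_*\le\exp(-cn^{1.5})\|f(s_{k-1})\|_*$. This outweighs the factor $\exp(n^{1.3})$. Hence $\|f(s_k)\|_*\to0$, and every derivative of $g$ tends to $0$ as $t\to0$. So $g$ is smooth and $f(0)=0$. The construction is linear in $h$, and the same bounds give $\sup|g|\le C\|h\|_*$. \qed

\subsection{Proof of Theorem~\ref{thm:limits}}\label{pf:limits}

Let $\lambda(t,\nu)=\E[\int_t^\infty(|\nu_{t'}|-1)\,dt'\mid\nu_t=\nu]$. Then $\lambda(0,\nu)$ is the expected number of mutations that are present in the sample but absent from one designated member. By inclusion--exclusion over subsamples, these numbers determine the unfolded SFS.

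Let $H$ have $m_{12}=m_{21}=1$ and $T=T_0=2$. Give it the coalescence rates of Lemma~\ref{lem:control} on $[0,1]$, and rate $1$ everywhere else. For smooth $g$ with $|g|<1$, the change of time $d\tilde t=(1+g)\,dt$ divides all ingroup rates by $1+g$. It leaves the law of the number of ingroup lineages at the split unchanged, and it adds $\int g(t)U(0,t)\rho\,dt$ to $\lambda(0,\cdot)$ for ingroup samples.

For (a), take a smooth $g_0$ with compact support in $(1,2)$. Put $h=\int_1^2g_0(t)U(1,t)\rho\,dt$, and let $g$ be given by Lemma~\ref{lem:control}. Since $g$ is linear in $g_0$, we can choose $g_0\ne0$ with $\int(g+g_0)=0$ and $|g+g_0|<1$. Change time in the ingroup using $g+g_0$. This preserves $T$, the law of the number of ingroup lineages at $T$, and $\E\int_0^T(|\nu_t|-1)\,dt$ for every ingroup sample. It therefore preserves $\lambda(0,\cdot)$ for all samples, including those containing outgroup members. The new migration rates are not identically $1$, so the histories differ.

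For (b), replace $m_{12}$ on $(1,2)$ by $1+\epsilon\beta(t-1)$, with $\beta$ as in Section~\ref{pf:control}. Let $h_\epsilon$ be the resulting change in $\lambda(1,\cdot)$. Then $h_\epsilon\to0$ pointwise as $\epsilon\to0$. With $j\ge3$ lineages the coalescence rate is at least $j(j-2)/4$, and the time spent with two lineages has bounded mean. So $|h_\epsilon(\nu)|\le C\log(1+|\nu|)$ uniformly in $\epsilon$, and hence $\|h_\epsilon\|_*\to0$. For small $\epsilon>0$, Lemma~\ref{lem:control} gives $g$ with $|g|<1$ such that the corresponding change of time on $[0,1]$ restores $\lambda(0,\nu)$ for all ingroup samples. The ratio $m_{12}/m_{21}$ is unaffected by changes of time. It is identically $1$ in $H$ but not in the new history, so the scaled histories differ. \qed

\end{document}
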